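\documentclass[11pt,nofootinbib]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\const}{\mathop{\rm const}\nolimits}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{Kasner, exponential and Milne solutions in Lovelock gravity: a classification without an ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify flat diagonal vacuum cosmologies of Lovelock gravity of any order and in any dimension, with no assumption on their time dependence. For a single Lovelock term of order $n$, every solution is a Kasner solution, an exponential solution, or a member of two explicit degenerate families. The space of Kasner indices consists of one compact convex sheet and $n-1$ unbounded sheets, and its points at infinity are exactly the constant-volume exponential solutions. For arbitrary couplings we find all families with changing volume that contain arbitrary functions of time, and give a necessary and sufficient condition for their existence. When the other couplings are fixed, they occur for at most finitely many values of the cosmological constant. We list these values for Einstein--Gauss--Bonnet gravity in every dimension.
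\end{abstract}

\maketitle

\section{Introduction}

The equations of Lovelock gravity \cite{Lovelock} are of second order, like those of General Relativity (GR), but they cannot always be solved for the second time derivatives. Even a flat anisotropic Universe can therefore behave in ways that are impossible in GR.

Most work on this model starts from an {\it ansatz}. Power-law solutions for a single Lovelock term of order $n$ were found in \cite{Deruelle,DFB,P09}; see \cite{P26} for a recent study. Exponential solutions were studied in \cite{Iv,KPT,CPT}. Pavluchenko and Toporensky \cite{PT} proved that for $n\ge2$ the space of Kasner indices is noncompact in $2n$ and $2n+1$ spatial dimensions, and suggested that this accounts for the exponential solutions. They also noticed that the generalized Milne solution contains arbitrary functions of time, which lower-order terms remove. In the same dimensions, Camanho, Dadhich and Molina \cite{CDM1,CDM2} classified the power-law solutions, described their geometry in the Gauss--Bonnet (GB) case, discussed the related exponential solutions, and showed that Kasner solutions with static directions are degenerate too.

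For arbitrary couplings, Kitaura and Wheeler \cite{KW} integrated the equations and analysed the generic solution. Such an integration determines the metric only if certain algebraic equations for the Hubble parameters have isolated roots. Examples of indeterminacy at special couplings are known \cite{DM,KPT,CDM2}, but we know of no classification of them. The main purpose of this paper is to give one.

We take the metric $ds^2=-dt^2+\sum_{i=1}^D a_i^2(t)\,dx_i^2$ with positive $C^2$ scale factors, and put
$$H_i=\dot a_i/a_i,\qquad V=\prod_i a_i,\qquad \theta=\sum_i H_i=\dot V/V .$$
Let $e_k$ be the $k$th elementary symmetric polynomial, with $e_0=1$ and $e_k=0$ for $k<0$. We write $x^{(i)}$ for the list $x$ with $x_i$ omitted, $\one=(1,\dots,1)$ and $\partial_i=\partial/\partial H_i$. A Lovelock theory of order $n$, where $2\le 2n\le D$, is described by
\begin{equation}
F(H)=\sum_{k=0}^n c_k e_{2k}(H),\qquad G(H)=\sum_i H_i\partial_iF-F=\sum_{k=0}^n(2k-1)c_ke_{2k}(H),
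\end{equation}
with real couplings, $c_n\neq0$, and cosmological constant $c_0=\Lambda$. The Lagrangian $R-2\Lambda+\alpha L_{GB}$ has $c_1=1$ and $c_2=4\alpha$. The vacuum equations are
\begin{equation}
G=0,\qquad \frac{d}{dt}\left(V\partial_iF\right)=VF\quad (i=1,\dots,D).
\label{eom}
\end{equation}
They agree with the usual form \cite{P09,P26}, because
$$\frac1V\frac{d}{dt}(V\partial_ie_{2k})-e_{2k}=\sum_{j\ne i}(\dot H_j+H_j^2)\,e_{2k-2}(H^{(i,j)})+(2k-1)\,e_{2k}(H^{(i)}).$$
We shall often use the identities
\begin{equation}
dG=\sum_iH_i\,d(\partial_iF),\qquad \partial_iF-\partial_jF=(H_j-H_i)\,\partial_i\partial_jF .
\label{ids}
\end{equation}

In Section II we find all solutions for a single Lovelock term. In Section III we describe the space of power indices and prove its link with exponential solutions. Section IV contains the main result, the classification of solutions with arbitrary functions for arbitrary couplings. The Conclusions summarize the results and their scope.

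\section{General solution for a single Lovelock term}

In this section and the next, $F=e_m$ with $m=2n$. Equations (\ref{eom}) become
\begin{equation}
e_m(H)=0,\qquad V e_{m-1}(H^{(i)})=\const .
\label{pure}
\end{equation}
The simplest case is (4+1)-dimensional GB gravity, where the four integrals are just the products $VH_iH_jH_k$. In general (\ref{pure}) fixes only $D$ sums of the $\binom{D}{m-1}$ analogous products. Nevertheless, each product is conserved separately.

{\bf Theorem 1.} {\it On any solution of (\ref{pure}) defined on an interval, $z_T=V\prod_{i\in T}H_i$ is constant for every set $T$ of $m-1$ indices. The solutions are exactly the following.

(a) At least $m$ of the $H_i$ are nonzero. Then either $H_i=p_i/(t-t_*)$ with $e_1(p)=m-1$ and $e_m(p)=0$, or $H$ is constant with $e_1(H)=e_m(H)=0$.

(b) The scale factors outside a set $T$ of $m-1$ indices are constant, and the others obey the single condition $\prod_{i\in T}\dot a_i=\const\ne0$.

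(c) At each instant at most $m-2$ of the $H_i$ are nonzero, with no other condition.}

Families (b) and (c) correspond to the degeneracies noticed in \cite{CDM2} and \cite{PT}. What is new is that the list is complete for all $n$ and $D$.

The proof uses an inequality. It expresses the fact that the gradient map of $e_{r+1}$ is a finite projection of the toric variety of a hypersimplex, an idea we take from Section 6 of \cite{MSUZ}. We give a direct proof. Let $M_r(x)$ be the largest modulus of a product of $r$ entries of $x$ with distinct indices, and let $M_0=1$.

{\bf Lemma 1.} {\it For $1\le r<N$ there is $c>0$ such that $\max_i|e_r(x^{(i)})|\ge c\,M_r(x)$ for all $x\in\mathbb C^N$.}

{\it Proof.} We first observe that if $y_1,\dots,y_L$ are nonzero and $0\le k<L$, then the numbers $e_k(y^{(i)})$ cannot all vanish. Their sum is $(L-k)e_k(y)$, and $e_k(y)=e_k(y^{(i)})+y_ie_{k-1}(y^{(i)})$. So their vanishing would imply that of all $e_{k-1}(y^{(i)})$, and eventually that of $e_0=1$.

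Suppose now that $\max_i|e_r(x^{(i)})|/M_r(x)\to0$ along a sequence. Order the entries by decreasing modulus and rescale so that $|x_r|=1$. On a subsequence, $x_1,\dots,x_a$ tend to infinity, $(x_{a+1},\dots,x_b)$ tends to a list $y$ of nonzero numbers, and the rest tend to zero, where $0\le a<r\le b$. The ratio $M_r(x)/|x_1\cdots x_a|$ is bounded, so $e_r(x^{(i)})/(x_1\cdots x_a)\to0$ for all $i$.

If $b>r$, the indices $a<i\le b$ give $e_{r-a}(y^{(i)})=0$, contrary to the observation. If $b=r$, the index $i=N$ shows that the product of the entries of $y$ vanishes, which is also impossible. $\square$

{\it Proof of Theorem 1.} Let $Y$ be the closure of the image of the map $x\mapsto(\prod_{i\in T}x_i)_{|T|=m-1}$ on $\mathbb C^D$. By Chevalley's theorem $Y$ is an algebraic set. Define a linear map by $\ell_i(z)=\sum_{T\not\ni i}z_T$. Lemma 1 and continuity give $\max_i|\ell_i(z)|\ge c\max_T|z_T|$ on $Y$. Hence the fibres of $\ell$ in $Y$ are bounded complex algebraic sets, and so they are finite.

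The point $(z_T(t))$ is the image of $V^{1/(m-1)}H$, and by (\ref{pure}) it stays in one fibre. Being continuous, it is constant.

If all $z_T$ vanish, we have (c). Otherwise let $S$ be the set of indices with $H_i(t_0)\neq0$ at some chosen instant $t_0$. Then $z_T\ne0$ exactly when $T\subset S$, so $S$ does not change with time. If $|S|=m-1$, we have (b).

If $|S|\ge m$, every ratio $H_i/H_j$ with $i,j\in S$ is a ratio of two nonzero $z_T$. Thus $H=u(t)\eta$ with $\eta=H(t_0)$, and $Vu^{m-1}$ is constant. Differentiation gives $(m-1)\dot u=-e_1(\eta)u^2$, whence
\begin{equation}
H(t)=\frac{\eta}{1+e_1(\eta)(t-t_0)/(m-1)},\qquad e_m(\eta)=0 .
\label{unified}
\end{equation}
This is (a). Substitution shows that all three families solve (\ref{pure}). $\square$

No invertibility of the matrix $\partial_i\partial_jF$ was assumed. In GR, where $m=2$, family (b) is the Taub solution $p=(1,0,\dots,0)$ and (c) is Minkowski space. For $n\ge2$ each of these families contains $2n-2$ arbitrary functions.

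\section{Structure of the power indices space}

Let ${\cal K}=\{p\in\mathbb R^D: e_1(p)=m-1,\ e_m(p)=0\}$. In (4+1)-dimensional GB gravity ${\cal K}$ consists of four planes, and it splits into the surface of a tetrahedron and an unbounded remainder. We now extend this picture to all $n$ and $D$.

Let ${\cal S}$ be the unit sphere in the hyperplane $e_1=0$. For $\sigma\in{\cal S}$, the polynomial $e_m(\sigma+\lambda\one)$ in $\lambda$ is proportional to the $(D-m)$th derivative of $\prod_i(\lambda+\sigma_i)$. By Rolle's theorem it has $m$ real roots $\lambda_1(\sigma)\ge\dots\ge\lambda_m(\sigma)$, which are continuous in $\sigma$. We define the sheets
\begin{equation}
{\cal K}_j=\left\{\frac{m-1}{D}\left(\one+\frac{\sigma}{\lambda_j(\sigma)}\right):\ \sigma\in{\cal S},\ \lambda_j(\sigma)\ne0\right\},\qquad j=1,\dots,n.
\end{equation}

{\bf Theorem 2.} {\it (a) ${\cal K}={\cal K}_1\cup\dots\cup{\cal K}_n$. Different sheets meet only at points with at most $m-2$ nonzero indices.

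(b) ${\cal K}_1$ is a topological $(D-2)$-sphere bounding a compact convex body. On it
\begin{equation}
1+\frac{4n(n-1)}{D}\le\sum_ip_i^2\le(2n-1)^2,
\label{bounds}
\end{equation}
and both bounds are attained. The lower bound holds on all of ${\cal K}$.

(c) Each of ${\cal K}_2,\dots,{\cal K}_n$ is unbounded.

(d) The limits of $p/|p|$ as $|p|\to\infty$ in ${\cal K}$ are, up to sign, exactly the unit vectors with $e_1=e_m=0$. Every constant-volume exponential solution with $H\ne0$ is a limit of Kasner solutions, uniformly on bounded time intervals.}

{\it Proof.} A point $p\in{\cal K}$ is not parallel to $\one$. It is therefore proportional to some $\sigma+\lambda_j(\sigma)\one$, with $\sigma$ unique up to sign. Since $\lambda_j(-\sigma)=-\lambda_{m+1-j}(\sigma)$, we may take $j\le n$. A point on two sheets gives a multiple root. A multiple root of the derivative of a real-rooted polynomial is a root of that polynomial, with multiplicity larger by one. So at least $D-m+2$ of the numbers $\sigma_i+\lambda_j$ vanish, which proves (a).

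Put $\rho=[D(D-1)]^{-1/2}$. In the expansion $e_m(\sigma+\lambda\one)=\sum_k\binom{D-k}{m-k}e_k(\sigma)\lambda^{m-k}$ we have $e_1(\sigma)=0$ and $e_2(\sigma)=-1/2$. Hence
$$\sum_j\lambda_j=0,\qquad \sum_j\lambda_j^2=m(m-1)\rho^2 .$$
The Cauchy inequality $\lambda_j^2\le(m-1)\sum_{k\ne j}\lambda_k^2$ gives $|\lambda_j|\le(m-1)\rho$. The inequality $\sum_j(\lambda_1-\lambda_j)^2\le[\sum_j(\lambda_1-\lambda_j)]^2$ gives $\lambda_1\ge\rho$. Thus ${\cal K}_1$ is a radial graph over ${\cal S}$, and the bounds follow from
$$\sum_i p_i^2=(m-1)^2\left[\frac1D+\frac1{D^2\lambda_j^2}\right].$$
By G\aa rding's theorem \cite{Garding}, the cone of those $x$ for which all roots of $e_m(x+\lambda\one)$ are negative is convex. The sheet ${\cal K}_1$ bounds its section by the hyperplane $e_1=m-1$.

At $\sigma_*=\rho(D-1,-1,\dots,-1)$ the roots are $\rho$, repeated $m-1$ times, and $-(m-1)\rho$. The two bounds are therefore attained at $\pm\sigma_*$, which completes (b). For $2\le j\le n$ we have $\lambda_j(\pm\sigma_*)=\pm\rho$. Since ${\cal S}$ is connected for $D\ge4$, the root $\lambda_j$ takes arbitrarily small nonzero values, which proves (c).

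Any limit of $p/|p|$ at infinity clearly satisfies $e_1=e_m=0$. Conversely, let $\sigma\in{\cal S}$ and $e_m(\sigma)=0$. Since $e_m(\sigma_*)\ne0$, there are points $\sigma'\to\sigma$ of ${\cal S}$ with $e_m(\sigma')\ne0$. They have nonzero roots $\lambda'\to0$. The vectors $\eta=\sigma'+\lambda'\one$ tend to $\sigma$ and are proportional to points of ${\cal K}$ that go to infinity. Inserting a fixed multiple of $\eta$ into (\ref{unified}) proves (d). $\square$

For $n=1$ the two bounds in (\ref{bounds}) coincide and we recover the Kasner sphere of GR. A compact sphere thus survives at every order. The noncompactness found in \cite{PT}, and with it the constant-volume exponential solutions, comes from the $n-1$ additional sheets.

\section{Generalized Milne solutions in the general Lovelock case}

We now allow arbitrary couplings. The simplest example is (4+1)-dimensional Einstein--Gauss--Bonnet (EGB) gravity with $\alpha<0$ and $\Lambda=-3/(4\alpha)$. There $H_1=H_2=H_3=(-4\alpha)^{-1/2}$ solves (\ref{eom}) for any $H_4(t)$; for constant $H_4$ this is a solution of \cite{KPT}. We first describe a general construction of this kind and then prove that there is no other.

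Split the indices into a set $J$ of size $q$ and its complement $B$. Write $y=(H_j)_{j\in J}$ and $h=(H_i)_{i\in B}$. Then
\begin{equation}
F=\sum_{l=0}^q b_l(h)\,e_l(y),\qquad b_l(h)=\sum_kc_ke_{2k-l}(h).
\label{split}
\end{equation}
Fix $h$, with $B$ nonempty, and let $y$ vary. We call the resulting affine subspace a {\it Milne subspace} if the number $s$ of distinct entries of $h$ is less than $q$, and
\begin{equation}
b_2(h)=\dots=b_q(h)=0,\qquad b_0(h)=b_1(h)\,e_1(h).
\label{milne}
\end{equation}
Conditions (\ref{milne}) say that $F=\mu\theta$ on the subspace for a constant $\mu$, namely $\mu=b_1(h)$. Since $b_{2n}=c_n\neq0$, we must have $2\le q\le2n-1$. In particular, GR has no Milne subspaces.

On a Milne subspace $\partial_jF=\mu$ for $j\in J$. For $i\in B$, the function $\partial_iF-\mu$ has degree at most one in each $y_j$, and by (\ref{ids}) it vanishes when any $y_j$ equals $h_i$. Hence $\partial_iF=\mu+\kappa_i\prod_{j\in J}(H_j-h_i)$, where $\kappa_i=\partial_ib_q(h)$. For motion inside the subspace, (\ref{eom}) is therefore equivalent to
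\begin{equation}
\kappa_iV\prod_{j\in J}(H_j-h_i)=K_i=\const\quad(i\in B),\qquad\sum_{i\in B}h_iK_i=0 .
\label{milnesol}
\end{equation}
These are at most $s$ differential equations for $q>s$ scale factors. For example, we may set $s$ of the $H_j$ equal to the $s$ distinct entries of $h$ and choose the other $q-s$ functions freely. Family (b) of Theorem 1 with $n\ge2$ is the case $h=0$, $q=2n-1$.

For a general solution, (\ref{eom}) shows that $C_i=V(\partial_iF-\partial_DF)$ is constant. With $w=1/V$ and $\nu=\partial_DF$, the solution moves in the algebraic set
\begin{equation}
\Sigma_C=\{(H,\nu,w)\in\mathbb C^{D+2}:\ G(H)=0,\ \ \partial_iF(H)=\nu+C_iw\ \mbox{ for all } i\}.
\end{equation}

{\bf Theorem 3.} {\it In any Lovelock theory, consider a solution on an interval where $\theta\ne0$. Near each point of a dense open subset of this interval, one of the following holds.

(i) The solution follows one of the finitely many one-dimensional components of $\Sigma_C$. Then $H$ is an algebraic function of $V$, and $t=\int dV/(V\theta)$.

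(ii) $H(t)$ stays in a real Milne subspace and obeys (\ref{milnesol}).}

Case (i) is the generic, integrable situation (compare \cite{KW}). The content of the theorem is that (ii) is the only alternative to it.

To state when (ii) can occur, note that $\partial_DF$ does not depend on $H_D$, and consider its critical set
$${\cal H}=\{\xi\in\mathbb C^{D-1}:\ \partial_i\partial_DF(\xi)=0,\ \ i=1,\dots,D-1\}.$$
Let $\xi\in{\cal H}$. By (\ref{ids}), on the whole line $H=(\xi,H_D)$ we have
\begin{equation}
\nabla F=\mu(\xi)\one,\qquad G=\mu(\xi)\theta-F=G(\xi,0),\qquad\mbox{where }\mu(\xi)=\partial_DF(\xi).
\label{line}
\end{equation}
On each irreducible component of ${\cal H}$ we have $d\mu=0$, and then $dG=0$ by (\ref{ids}). So $\mu(\xi)$ and $G(\xi,0)$ take only finitely many values on ${\cal H}$. The set ${\cal H}$ does not depend on $\Lambda$, and $\Lambda$ enters $G$ only as the additive term $-\Lambda$. For fixed $c_1,\dots,c_n$, the set
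$${\cal L}=\{\Lambda:\ G(\xi,0)=0\mbox{ for some }\xi\in{\cal H}\}$$
is therefore finite.

{\bf Theorem 4.} {\it The following are equivalent.

(a) Some initial data $a_i(t_0)$, $H_i(t_0)$ with $\theta\ne0$ admit infinitely many solutions, counted as germs at $t_0$.

(b) A real Milne subspace exists.

(c) There is a real $\xi\in{\cal H}$ with $G(\xi,0)=0$.

In particular, all three fail when $\Lambda$ lies outside the finite set ${\cal L}$. For such $\Lambda$ the constant-volume solutions contain no arbitrary functions either. Near each point of a dense open set of times, such a solution is exponential, or $H$ is one of finitely many algebraic functions of $\nu$, determined by $C$ and $V$, and $\dot\nu=F$.}

The idea of the proof is as follows. An undetermined Hubble parameter can be continued to infinity in the complex domain while $\nabla F$ stays fixed. The next lemma shows that this is very restrictive.

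{\bf Lemma 2.} {\it Let $H(\tau)$ be meromorphic at $\tau=0$, let $\nabla F(H(\tau))$ be bounded near $0$, and let $H_j$ have a pole there. Then there is $\xi\in{\cal H}$ such that, as $\tau\to0$,
$$\partial_jF\to\mu(\xi),\qquad \mu(\xi)\theta-F\to G(\xi,0).$$}

{\it Proof.} We use (\ref{split}), with $J$ the set of all coordinates that have poles. Then $h(\tau)$ is holomorphic; put $h^0=h(0)$. Write $M_l=M_l(y)$. Since every $y_j$ tends to infinity, $M_l=o(M_{l+1})$ for $l<q$. The definition of $b_l$ gives
\begin{equation}
\partial_ib_{l-1}=b_l-h_i\partial_ib_l\qquad(i\in B).
\label{rec}
\end{equation}

Let $\varepsilon(\tau)=\max_{i\in B}|\partial_ib_q(h(\tau))|$, with $\varepsilon=0$ if $B$ is empty. This function is either identically zero or comparable to a power of $|\tau|$. Integration along the arc therefore shows that
\begin{equation}
\nabla b_l=O(\varepsilon)\quad\Longrightarrow\quad b_l(h(\tau))-b_l(h^0)=O(\tau\varepsilon).
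\label{loj}
\end{equation}
Let $k$ be the largest $l\in\{2,\dots,q\}$ with $b_l(h^0)\ne0$, and put $k=1$ if there is none. Starting from $l=q$ and applying (\ref{loj}) and (\ref{rec}) in turn, we obtain
$$\nabla b_l=O(\varepsilon)\quad(k\le l\le q),\qquad b_l=O(\tau\varepsilon)\quad(k<l\le q).$$

For $i\in B$ it follows that
$$\partial_iF=(\partial_ib_q)\,e_q(y)+o(\varepsilon M_q)+O(M_{k-1}).$$
The left side is bounded and $|e_q(y)|=M_q$, so $\varepsilon M_q=O(M_{k-1})$. For every $j\in J$ we then have
\begin{equation}
\partial_jF=\sum_{l=1}^qb_l\,e_{l-1}(y^{(j)})=b_k(h^0)\,e_{k-1}(y^{(j)})+o(M_{k-1}).
\label{dj}
\end{equation}
If $k\ge2$, Lemma 1 shows that the largest of these derivatives grows like $M_{k-1}\to\infty$, which is a contradiction. Hence $k=1$, so $\varepsilon M_q=O(1)$ and $\varepsilon\to0$.

Consequently $\nabla b_1(h^0)=0$, and $b_2(h^0)=0$ if $q\ge2$. The point $H^0$ given by $h=h^0$, $y=0$ is thus a critical point of $\partial_jF$. Omitting its $j$th entry gives $\xi\in{\cal H}$ with $\mu(\xi)=b_1(h^0)$, and the first limit is (\ref{dj}).

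Finally, $b_1-\mu(\xi)$ and $b_2,\dots,b_q$ are all $O(\tau\varepsilon)=o(1/M_q)$. So $\mu(\xi)\theta-F$ tends to its value at $H^0$, which is $G(\xi,0)$ by (\ref{line}). $\square$

{\bf Lemma 3.} {\it Let $Z$ be an irreducible component of $\Sigma_C$ with $\dim Z\ge2$, on which $w$ is not constant and $\theta$ is not identically zero. Then all values of $H$ on $Z$ lie in one complex Milne subspace. This subspace is real if $Z$ contains a real point.}

{\it Proof.} First we show that $F$ is a constant multiple of $\theta$ on $Z$. By (\ref{ids}), on the smooth part of $Z$,
\begin{equation}
\theta\,d\nu+(C\cdot H)\,dw=0 .
\label{dG}
\end{equation}
Call an index $j$ {\it free} if $dH_j\wedge dw\not\equiv0$ on $Z$. Free indices exist, because $\dim Z\ge2$ and $d\nu\wedge dw=0$. Let $Z'$ be the dense open set of smooth points where $\theta\ne0$ and $dH_j\wedge dw\ne0$ for all free $j$.

Fix a free $j$ and a point of $Z'$. On the component of the level set of $w$ through this point, $\nu$ is constant by (\ref{dG}), while $H_j$ is not. This component therefore contains an algebraic curve on which $\nabla F$ is constant and $H_j$ is not. On some branch of the curve at infinity $H_j$ has a pole. By Lemma 2, the value of $\partial_jF$ at the chosen point belongs to the finite set $\mu({\cal H})$. Since $Z$ is irreducible, $\partial_jF=\nu+C_jw$ equals a constant $\mu$ on all of $Z$.

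As $w$ is not constant, $C_j$ and $\mu$ are the same for all free $j$. Subtracting this $C_j$ from every $C_i$, and shifting $\nu$ accordingly, we get $\nu=\mu$. Now (\ref{dG}) gives $C\cdot H=0$, and $G=0$ gives $F=\mu\theta$. So the polynomial $\Phi=F-\mu e_1$ satisfies on $Z$
\begin{equation}
\Phi=0,\qquad\partial_i\Phi=C_iw,\qquad C_j=0\ \mbox{ for free } j.
\label{Phi}
\end{equation}

Next we show that $\Phi$ vanishes on a whole subspace. We use the classical notion of apolarity of binary forms \cite{KR}. The coefficients of $P(x)=\prod_i(H_i-x)$ are $\pm e_k(H)$. Hence there is a fixed nonzero linear functional $\varphi$ on polynomials of degree at most $D$ such that
$$\Phi=\varphi(P),\qquad\partial_i\Phi=\varphi\left(\frac{P}{H_i-x}\right).$$
Call a polynomial $Q$ {\it apolar} if $\varphi(QU)=0$ whenever $\deg U\le D-\deg Q$. In that case $\Phi$ vanishes identically once $\deg Q$ of its arguments are set equal to the roots of $Q$. If $u$ is a root of an apolar $Q$, then $U-U(u)$ is divisible by $u-x$, and so
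\begin{equation}
\varphi\left(\frac{QU}{u-x}\right)=\kappa\,U(u),\qquad \kappa=\varphi\left(\frac{Q}{u-x}\right),\qquad \deg U\le D-\deg Q+1 .
\label{ap}
\end{equation}
In particular, $Q/(u-x)$ is apolar if $\kappa=0$.

Choose a small connected open set $\Omega\subset Z'$ on which any two $H_i$ are either identically equal or nowhere equal. Denote the distinct functions among them by $u_a$, and call $u_a$ free if it equals a free $H_j$. Let $r$ be the number of free $u_a$, and let $W=\prod_{\rm free}(u_a-x)$. The polynomial $W$ and the $r$ quotients $W/(u_a-x)$ span all polynomials of degree at most $r$. By (\ref{Phi}), $P/W$ is therefore apolar at each point of $\Omega$.

Among the divisors $Q=\prod_a(u_a-x)^{n_a}$ of $P/W$ that are apolar throughout $\Omega$, take one of least degree. Put $q=D-\deg Q\ge r$, and let $s$ be the number of distinct roots of $Q$. We have $s\ge1$, since $\varphi\neq0$. By minimality, none of the functions $\kappa_a$ that (\ref{ap}) attaches to these roots vanishes identically. Shrinking $\Omega$, we may assume that they vanish nowhere. Differentiating $\varphi(QU)=0$ at fixed $U$ and using (\ref{ap}), we find
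\begin{equation}
\sum_{a:\,n_a>0}n_a\kappa_a\,U(u_a)\,du_a=0\qquad(\deg U\le q).
\label{var}
\end{equation}

Take the exterior product of (\ref{var}) with $dw$. Only free roots remain, and there are at most $r\le q$ of them, so a suitable $U$ isolates any one of their terms. That term is nonzero on $\Omega$. Hence $Q$ has no free roots. Its roots, and so the $\kappa_a$, are locally constant on the level sets of $w$.

Write $P=QR$. If $H_i=u_a$ is a root of $Q$, then (\ref{Phi}) and (\ref{ap}) give $\kappa_aR(u_a)=C_iw$. Thus $R$ keeps fixed values at $s$ fixed points as we move along a level set of $w$. It has degree $q$ and leading coefficient $(-1)^q$, so for $s\ge q$ it could not change at all. But the free $u_a$ are among its roots, and they do change. Therefore $s<q$.

A suitable $U$ now isolates any term of (\ref{var}) itself, so $du_a=0$ for every root of $Q$. Thus $Q$ is a fixed apolar polynomial, and $\deg Q$ of the $H_i$ are equal to its roots on $\Omega$, hence on $Z$. These equalities define a subspace on which $F=\mu\theta$, with $s<q$. This is a Milne subspace. If $Z$ has a real point, the fixed values are real. $\square$

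{\it Proof of Theorem 3.} For each component of $\Sigma_C$, consider the closed set of times that the solution spends in it. These finitely many sets cover the interval, so the union of their interiors is dense. If the solution stays in a component during an open interval, then $\theta\not\equiv0$ and $w$ is not constant on that component. Either the component is a curve, which is (i), or Lemma 3 gives (ii). $\square$

{\it Proof of Theorem 4.} Suppose that (b) fails, and fix initial data with $\theta\ne0$. They determine $C$. For $t\ne t_0$ close to $t_0$, a solution avoids the components with $\theta\equiv0$ or with constant $w$. By Lemma 3 it lies on the remaining one-dimensional components. On either side of $w(t_0)$, and close to it, these form finitely many disjoint continuous branches $H(w)$. By continuity the solution follows one branch on each side. The equation $\dot V=V\theta(V)$, whose right side is continuous and nonzero, then fixes $V(t)$. So (a) fails.

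If (b) holds, set $s$ of the coordinates in $J$ equal to the $s$ distinct entries of $h$, and give real values to all but one of the others. Along the resulting line $\nabla F=\mu\one$ and $G=0$, which gives (c).

If (c) holds, then by (\ref{line}) the functions $a_i=e^{\xi_it}$, $i<D$, solve (\ref{eom}) with an arbitrary $a_D(t)$. This gives (a).

Finally, let $V$ be constant and $\Lambda\notin{\cal L}$. The solution lies in the subset of $\Sigma_C$ with fixed $w$ and $\theta=0$, and (\ref{eom}) gives $\dot\nu=F$. On a component of this subset of dimension at least two, $\nu$ is constant. Otherwise some $H_j$ would vary on the generic level set of $\nu$, and Lemma 2 would make $\partial_jF=\nu+C_jw$ constant, as in the proof of Lemma 3.

So, near each point of a dense open set of times, either the solution follows a one-dimensional component on which $\nu$ varies, or $\nu$ is constant and $F=0$. If $H$ were not constant in the second case, the algebraic set $\{\nabla F=\const,\ \theta=F=0\}$ would contain a curve. Lemma 2, applied at infinity on that curve, would give $G(\xi,0)=0$ for some $\xi\in{\cal H}$. This contradicts $\Lambda\notin{\cal L}$. $\square$

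For EGB gravity the criterion can be solved in every dimension.

{\bf Corollary.} {\it For the Lagrangian $R-2\Lambda+\alpha L_{GB}$ with $D\ge4$, the conditions of Theorem 4 hold if and only if
\begin{equation}
\alpha<0,\qquad \alpha\Lambda=-\frac{D(D-1)}{8(D-2)(D-3)},
\label{egb1}
\end{equation}
or, for some integers $k,l\ge1$ with $k+l=D-3$,
\begin{equation}
\alpha>0,\qquad \alpha\Lambda=\frac18+\frac14\left(\frac1k+\frac1l-\frac3{k+l}\right).
\label{egb2}
\end{equation}}

{\it Proof.} The equations of ${\cal H}$ are $1+4\alpha e_2(\xi^{(i)})=0$. Since $e_2(\xi^{(i)})=e_2(\xi)-\xi_ie_1(\xi)+\xi_i^2$, the entries of $\xi$ take at most two values.

If they all equal $u$, then $1+2\alpha(D-2)(D-3)u^2=0$. Evaluating $G=0$ at $H=u\one$ gives $\Lambda=D(D-1)u^2/4$, which is (\ref{egb1}).

Otherwise let $u\ne v$ occur $k+1$ and $l+1$ times, and let $h$ consist of $k$ copies of $u$ and $l$ copies of $v$. The equations reduce to $e_1(h)=0$ and $1+4\alpha e_2(h)=0$, that is,
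$$ku+lv=0,\qquad S_2\equiv ku^2+lv^2=\frac1{2\alpha}.$$
Real solutions exist exactly when $\alpha>0$ and $k,l\ge1$. In (\ref{split}), with $q=3$, we then have $b_2=b_3=0$. By (\ref{line}), $G=-b_0=-\Lambda-e_2(h)-4\alpha e_4(h)$. Newton's identities give $e_4(h)=S_2^2/8-S_4/4$, where
$$S_4\equiv ku^4+lv^4=S_2^2\left(\frac1k+\frac1l-\frac3{k+l}\right).$$
So $G=0$ is (\ref{egb2}). $\square$

Condition (\ref{egb1}) is the familiar one for a degenerate de Sitter vacuum. At the values (\ref{egb2}) both maximally symmetric vacua are nondegenerate, yet arbitrary functions exist. There (\ref{milnesol}) leaves three scale factors subject to just two equations,
$$V\prod_{j=1}^3(H_j-u)=V\prod_{j=1}^3(H_j-v)=\const .$$
In the lowest dimensions, members of the families (\ref{egb1}) and (\ref{egb2}) with constant Hubble parameters are among the exponential solutions of \cite{KPT,CPT}.

Neither (\ref{egb1}) nor (\ref{egb2}) allows $\Lambda=0$. So in EGB gravity without a cosmological constant, the Einstein term removes the arbitrary functions from every solution with changing volume, not only from the one examined in \cite{PT}.

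This conclusion fails at cubic order. By (\ref{ids}), $dG(u\one)/du=D(D-1)\,u\,\partial_1\partial_2F(u\one)$. Hence any nonzero real double root of $G(u\one)$ gives condition (c) of Theorem 4. For $D\ge6$ one can choose $\Lambda=0$ and $c_1=1$ with $G(u\one)\propto u^2(1-u^2)^2$.

\section{Conclusions}

For a single Lovelock term, the power-law and exponential {\it ans\"atze} lose no solution with at least $2n$ nonzero Hubble parameters. The remaining solutions form two explicit degenerate families. The link proposed in \cite{PT} is exact in every dimension: the constant-volume exponential solutions are the points at infinity of the $n-1$ unbounded sheets of the power indices space.

For arbitrary couplings and changing volume, arbitrary functions arise only inside Milne subspaces, where the equations reduce to (\ref{milnesol}). Theorem 4 decides for which couplings this happens. At fixed $c_1,\dots,c_n$ only finitely many values of $\Lambda$ are possible, and for EGB gravity they are (\ref{egb1}) and (\ref{egb2}). A degenerate de Sitter vacuum is sufficient for this loss of determinism, but it is not necessary.

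All these results concern diagonal vacuum metrics. For constant-volume solutions with several Lovelock terms we have excluded arbitrary functions when $\Lambda\notin{\cal L}$, but we have not classified such solutions at the finitely many remaining values.

\begin{thebibliography}{99}
\bibitem{Lovelock} D. Lovelock, J. Math. Phys. {\bf 12}, 498 (1971).
\bibitem{Deruelle} N. Deruelle, Nucl. Phys. B {\bf 327}, 253 (1989).
\bibitem{DFB} N. Deruelle and L. Fari\~na-Busto, Phys. Rev. D {\bf 41}, 3696 (1990).
\bibitem{P09} S.A. Pavluchenko, {\it General features of Bianchi-I cosmological models in Lovelock gravity}, arXiv:0906.0141.
\bibitem{P26} S. Pavluchenko, {\it On the properties of the power-law cosmological solutions in Lovelock gravity}, arXiv:2601.01275.
\bibitem{Iv} V.D. Ivashchuk, {\it On anisotropic Gauss-Bonnet cosmologies in $(n+1)$ dimensions, governed by an $n$-dimensional Finslerian 4-metric}, arXiv:0909.5462.
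\bibitem{KPT} I.V. Kirnos, S.A. Pavluchenko and A.V. Toporensky, {\it New features of flat (4+1)-dimensional cosmological model with a perfect fluid in Gauss-Bonnet gravity}, arXiv:1002.4488.
\bibitem{CPT} D. Chirkov, S. Pavluchenko and A. Toporensky, arXiv:1401.2962; arXiv:1403.4625; arXiv:1501.04360.
\bibitem{PT} S.A. Pavluchenko and A.V. Toporensky, {\it Note on the properties of exact solutions in Lovelock gravity}, arXiv:1212.1386.
\bibitem{CDM1} X.O. Camanho, N. Dadhich and A. Molina, Class. Quant. Grav. {\bf 32}, 175016 (2015), arXiv:1505.06675.
\bibitem{CDM2} X.O. Camanho, N. Dadhich and A. Molina, {\it (Not so) pure Lovelock Kasner metrics}, arXiv:1604.01054.
\bibitem{KW} T. Kitaura and J.T. Wheeler, Nucl. Phys. B {\bf 355}, 250 (1991).
\bibitem{DM} N. Deruelle and J. Madore, {\it On the quasi-linearity of the Einstein-``Gauss-Bonnet'' gravity field equations}, arXiv:gr-qc/0305004.
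\bibitem{MSUZ} M. Micha{\l}ek, B. Sturmfels, C. Uhler and P. Zwiernik, {\it Exponential varieties}, arXiv:1412.6185.
\bibitem{Garding} L. G\aa rding, J. Math. Mech. {\bf 8}, 957 (1959).
\bibitem{KR} J.P.S. Kung and G.-C. Rota, Bull. Amer. Math. Soc. {\bf 10}, 27 (1984).
\end{thebibliography}

\end{document}
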